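\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newtheorem{assmptn}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Online Robust Principal Components Analysis with Adaptive Outliers and Nearly Linear Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the leading principal components of a stream of high dimensional or functional data when an adversary, who has seen the whole sample, replaces a fraction $\eps$ of the observations at times and by values of its choice. The estimator reads the data once. For fixed $\eps$ and a fixed number of components, it stores polylogarithmically many vectors and needs a sample size that is nearly linear in the effective rank. It loses a fraction $O(\sqrt\eps)$ of the optimal explained variance under a fourth moment condition, which is the best possible order even with unlimited memory, and a fraction $O(\eps\ln(1/\eps))$ for sub-Gaussian data. No spectral gap is assumed. Earlier one-pass guarantees of this kind required independent and identically distributed outliers. We also show that a contamination of order $1/d$ can mislead the median covariation matrix in dimension $d$, and that quadratic memory is unavoidable if the adversary may reorder the clean data.
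\end{abstract}

\section{Introduction}

A principal components analysis of a long stream of high dimensional data meets two obstacles. Neither the sample nor its covariance matrix may fit in memory, and a few atypical observations can turn the leading eigenvectors in an arbitrary direction. The recursion of \cite{Oja82} overcomes the first obstacle, and robust batch methods overcome the second. Handling both is hardest when the outliers are not spread evenly in time. They may come in bursts, change direction from one burst to the next, or depend on the clean data.

\cite{CG17} proposed an online robust analysis based on the median covariation matrix of \cite{KP12}, and \cite{GGRS26} have recently extended it to covariance estimation and sequential outlier detection. These recursions store $d^2$ numbers in dimension $d$, and the convergence results of \cite{CG17} concern i.i.d.\ data. The median covariation matrix has a 50\% breakdown point, but this does not protect its eigenvectors: we show below that a fraction of order $1/d$ of outliers can make the first one orthogonal to its target.

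Error bounds that do not deteriorate with the dimension were obtained in the batch setting by \cite{JLT20}, using the filtering method of \cite{DKKLMS16}, and in nearly linear time by \cite{DKPP23}. \cite{JKLPPT24} treat several components by deflation. These results allow adaptive outliers, but they keep the sample in memory. One-pass algorithms with memory nearly linear in $d$ were given by \cite{DKPP22} for the mean and by \cite{DKPP23} for the first principal component. Both assume that the contaminated observations are i.i.d., so that a fresh batch can stand for a second pass over the data. They use $\tilde O(d^2/\eps)$ observations for the mean under bounded covariance, and $\mathrm{poly}(d/\eps)$ for the first component. \cite{DKPP22} ask whether such a small memory is compatible with an adversary who chooses the outliers adaptively and controls the order of the stream. For arbitrary streams without outliers, \cite{PX24} show that Oja's recursion works when the ratio of the first two eigenvalues is polylogarithmically large, and that high accuracy requires quadratic memory when this ratio is constant.

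This work answers the question for principal components. If the adversary chooses the values and the times of the outliers, with knowledge of the past and future clean data, then one pass and nearly linear memory suffice to reach the optimal contamination error. This holds for any number of components, in any separable Hilbert space, and with a sample size nearly linear in the effective rank (Theorem~\ref{thm:main}). If the adversary may also permute the clean data, quadratic memory is necessary (Proposition~\ref{prop:order}). To our knowledge, no earlier one-pass method with subquadratic memory has a dimension-free error under adaptive contamination.

As in \cite{DHL19}, we reject an observation when it is large along a Gaussian sketch of a polynomial in the data. The difficulty is that a rejection changes the polynomial, which then depends on its own sketch. A new sketch for each decision, in the spirit of the sketch switching of \cite{BJWY20}, restores independence, but there are $n$ decisions. We use instead a polylogarithmic number of tests, which all run during the same pass and each of which depends only on the earlier tests. Markov's inequality for polynomials shows that they control the operator norm of the accepted data up to a logarithmic power. A second filter removes this loss. Its analysis bounds a non commutative product from below by complex interpolation, an idea that we take from \cite{SBT17}.

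Section 2 presents the model and the estimators, and Section 3 states their properties. Section 4 gives two examples, on the median covariation matrix and on reordering. The main proofs are in Section 5, open questions in Section 6, and the remaining proofs in the Appendix.

\section{Contamination model and recursive estimators}

Let $H$ be a real separable Hilbert space. For $y\in H$, $y\otimes y$ is the operator $v\mapsto\scal{y,v}y$. We write $\nrm{\cdot}$ for the norm of $H$ and for the operator norm, and $\nrm{\cdot}_F$ for the Hilbert--Schmidt norm. The letters $c$ and $C$ denote positive universal constants, which may change from line to line.

\subsection{Adaptive contamination}

The clean sample $X_1,\dots,X_n$ consists of independent copies of a variable $X\in H$ with $\E\nrm{X}^2<\infty$. Its mean is $\mu$, and its covariance operator $\Sigma\neq0$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. We observe $x_1,\dots,x_n$, in this order.

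\begin{assmptn}\label{as:cont}
There are at most $\eps n$ indices $t$ such that $x_t\neq X_t$, where $0<\eps<1$. The sequences $(X_t)$ and $(x_t)$ are jointly independent of the random numbers drawn by the estimator.
\end{assmptn}

This is the strong contamination model. The modified indices and their values may depend in any way on the whole clean sample.

\begin{assmptn}\label{as:mom}
There are $p>2$ and $\kappa\ge1$ such that $\E|\scal{X-\mu,v}|^p\le\kappa^p\scal{v,\Sigma v}^{p/2}$ for all $v\in H$.
\end{assmptn}

Fix a number $q\le\dim H$ of components and a failure probability $\delta\in(0,1)$. Set
\[
\gamma=\kappa^2\eps^{1-2/p},\qquad \bar\lambda=\frac{\lambda_1+\dots+\lambda_q}{q},\qquad r_q=\frac{\tr\Sigma}{\bar\lambda},\qquad L=\ln\frac{en}{\delta}.
\]
Note that $\gamma\ge\eps$. The effective rank $r_q$ is at most $q\tr\Sigma/\lambda_1$, and at most $d$ when $H=\R^d$. The estimator is given $n,q,\eps,\gamma$ and $\delta$. It has no information on $\mu$ or $\Sigma$.

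\subsection{Two recursive filters}

A filter accepts or rejects each input vector when it arrives. A \emph{sketch} is a matrix with one row per input and $\nu=\lceil CL\rceil$ columns, whose entries are independent $\mathcal N(0,1/\nu)$ variables. Each sketch below is drawn independently of the others. We use the constants
\[
\ell=1+\lceil\log_2n\rceil,\quad Q=48\ell^2,\quad S=Q^2\ell^2,\quad A=\ell S+1,\quad \Delta=32A\ell^3Q^2=O(L^{14}).
\]

\paragraph{The quota rule.} This rule processes at most $n$ non negative scores, one at a time. A score larger than $1$ is rejected, and a score at most $2^{1-\ell}$ is accepted. Any other score belongs to a class $(2^{-h},2^{1-h}]$ with $1\le h\le\ell-1$. It is accepted if fewer than $A2^h$ scores of its class have been accepted before.

\paragraph{The coarse filter.} Its input is a block $y_1,\dots,y_m$, with $m\le n$, and a level $b>0$. Let $K$ be the Gram matrix of the block, and let $N$ be the lower triangular matrix such that $N+N^T=K$. Thus $N_{tt'}=\scal{y_t,y_{t'}}$ for $t'<t$, and $N_{tt}=\nrm{y_t}^2/2$. For a set $I$ of indices, let $\Pi_I$ be the coordinate projector and $K_I=\Pi_IK\Pi_I$. We have
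\[
\nrm{K_I}=\Big\lVert\sum_{t\in I}y_t\otimes y_t\Big\rVert .
\]

The filter first rejects the indices with $\nrm{y_t}^2>b$. It then performs a \emph{round} for each of the values $\Lambda=2^{\ell-1}b,\,2^{\ell-2}b,\dots$ that is at least $\Delta b$. A round receives the set $I_0$ of indices that have not been rejected yet, and submits it to $S$ tests. Put $\theta=Q/(S\Lambda)$, $Z_{0,0}=\Id$ and $Z_{0,i}=0$ for $i\neq0$. For $s=1,\dots,S$, draw a sketch $\Xi_s$ and give each $t\in I_{s-1}$ the score
\begin{equation}\label{eq:score1}
\frac1{8m}\sum_i\nrm{e_t^TZ_{s-1,i}\,\Xi_s}^2 ,
\end{equation}
where $(e_t)$ is the canonical basis. Let $I_s\subset I_{s-1}$ be the set accepted by the quota rule, and define
\begin{equation}\label{eq:Z}
N_s=\Pi_{I_s}N\Pi_{I_s},\qquad Z_{s,i}=Z_{s-1,i}+\theta N_sZ_{s-1,i-1}.
\end{equation}
The round passes $I_S$ to the next one. Observe that $Z_{s-1,i}$ does not depend on $\Xi_s$, and that
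\begin{equation}\label{eq:gen}
\sum_iz^iZ_{s,i}=(\Id+z\theta N_s)\cdots(\Id+z\theta N_1).
\end{equation}

\paragraph{The fine filter.} Its input is a sequence $(y_t)$ divided into $J$ consecutive blocks $B_1,\dots,B_J$ of length $m$, with $Jm\le n$. Its parameters are $b>0$, $T>0$ and $\eta\in(0,1]$. Each block goes through its own coarse filter with level $b$. We define linear maps $W_{j,i}:\R^{Jm}\to H$, starting from $W_{0,i}=0$. For block $j$, draw a sketch $\Xi_j$. The set $\mathcal A_j$ of accepted indices consists of those $t\in B_j$ that pass the coarse filter and satisfy
\begin{equation}\label{eq:score2}
\frac{\sum_i\nrm{(W_{j-1,i}\,\Xi_j)^*y_t}^2}{\sum_i\nrm{W_{j-1,i}\,\Xi_j}_F^2}\le T ,
\end{equation}
with the convention $0/0=0$. Put $Y_jw=(\Delta b)^{-1/2}\sum_{t\in\mathcal A_j}w_ty_t$, $M_j=Y_jY_j^*$ and $R=\sqrt{1+\eta}$. The recursion is
\begin{equation}\label{eq:W}
W_{j,i}=(\Id-M_j)W_{j-1,i}+R\,M_jW_{j-1,i-1}+\mathbf 1_{\{i=0\}}Y_j ,
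\end{equation}
so that $W_{j,i}=0$ unless $0\le i<j$. The filter returns the \emph{list} of the non zero columns of the matrices $W_{j-1,i}\,\Xi_j$, normalized to unit length. These vectors lie in the span of the inputs.

The left-hand side of \eqref{eq:score2} estimates $\scal{y_t,U_jy_t}$, where
\[
\Phi_j=\sum_i\nrm{W_{j,i}}_F^2,\qquad U_j=\frac1{\Phi_{j-1}}\sum_iW_{j-1,i}W_{j-1,i}^* ,
\]
and $U_j=0$ if $\Phi_{j-1}=0$. The operator $U_j$ is non negative, has trace $0$ or $1$, and is never computed.

\subsection{Online estimation of the leading eigenspaces}\label{sec:pca}

Let $J=\lceil12\Delta L/\gamma^2\rceil$. We describe the estimator when $\mu=0$ and $n=4qJm$ for an integer $m$. The general case reduces to this one by using the differences $(x_{2t}-x_{2t-1})/\sqrt2$ and dropping the last few. This preserves $\Sigma$, keeps at least $n/4$ terms under the hypothesis of Theorem~\ref{thm:main}, and replaces $(\eps,\kappa)$ by $(4\eps,\sqrt2\kappa)$. Hence it multiplies $\gamma$ by at most $8$.

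\paragraph{First half of the stream.} We store $2q+1$ independent subsamples, indexed by $a=0,\dots,2q$. Each consists of $n_0=\lceil CL/\eps^2\rceil$ observations drawn uniformly, with replacement, from the first half. For a function $f\ge0$ on $H$, let $\mathrm{trim}_a(f)$ be the sum of the values of $f$ on subsample $a$, with the $\lceil9\eps n_0\rceil$ largest values deleted, divided by $n_0$. Put
\[
\hat\tau=\mathrm{trim}_0(\nrm{\cdot}^2),\qquad \mathcal R=\{2^{3-i}\hat\tau:\ 0\le i\le2\ell+3\}.
\]

\paragraph{Second half of the stream.} It is divided into $2q$ \emph{segments} of $J$ blocks. For $k=0,\dots,q$, we maintain an orthonormal family $\mathcal V_k$ of at most $k$ vectors and a value $E_k$. Initially $\mathcal V_k=\emptyset$ and $E_k=0$.

During segment $a\in\{1,\dots,2q\}$, for every $k\ge1$ and every $\rho\in\mathcal R$, we project the observations onto $\mathcal V_{k-1}^\perp$ and run a fine filter with
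\begin{equation}\label{eq:par}
b=2m\rho,\qquad T=8\gamma\rho/\eps,\qquad \eta=\gamma .
\end{equation}
At the end of the segment, simultaneously for all $k\ge1$, we replace $(\mathcal V_k,E_k)$ by the pair with the largest value among
\begin{equation}\label{eq:dp}
(\mathcal V_k,E_k),\qquad(\mathcal V_{k-1},E_{k-1}),\qquad\big(\mathcal V_{k-1}\cup\{v\},\ E_{k-1}+\mathrm{trim}_a(\scal{\cdot,v}^2)\big).
\end{equation}
Here $v$ ranges over the lists returned by the filters of index $k$. Plain deflation would be spoiled by a segment made of outliers only, whereas \eqref{eq:dp} can skip such a segment.

The final estimator $\widehat P_k$ is the orthogonal projector onto the span of $\mathcal V_k$.

\subsection{Complexity and memory}\label{sec:cost}

We count stored vectors of $H$ and real numbers. An operation is an inner product, a linear combination of two vectors, or a scalar operation.

If the rows $D_t$ of a matrix $D$ arrive in order, then row $t$ of $N_sD$ is
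\[
\mathbf 1_{\{t\in I_s\}}\Big(\sum_{t'<t,\ t'\in I_s}\scal{y_t,y_{t'}}D_{t'}+\tfrac12\nrm{y_t}^2D_t\Big).
\]
It is available at time $t$ from one running sum in $H$ per column of $D$. For test $s$, we run \eqref{eq:Z} on the matrices $Z_{s',i}\,\Xi_s$ with $s'<s$, which takes at most $S^2\nu$ running sums. The rows of $\Xi_s$ are drawn when needed and then discarded. When $y_t$ arrives, it goes through all the tests of all the rounds in order. The coarse filter therefore makes one pass and stores $O(\ell S^3\nu)=O(L^{20})$ vectors.

During block $j$, the fine filter holds the matrices $W_{j-1,i}\,\Xi_{j'}$ for $j'\ge j$. It accumulates their images under $M_j$, as well as $Y_j\Xi_{j'}$, while the observations are accepted. With the list, this makes $O(J^2\nu)=O(L^{31}\gamma^{-4})$ vectors.

There are $O(qL)$ filters running at a time. Including the subsamples and the families $\mathcal V_k$, the estimator stores
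\begin{equation}\label{eq:mem}
O\big(q^2+qL^{32}\eps^{-4}\big)
\end{equation}
vectors and numbers. The average number of operations per observation has the same order.

\section{Non asymptotic properties}

The following theorem is the main result.

\begin{thm}\label{thm:main}
There are universal constants $c,C>0$ with the following property. Suppose that Assumptions~\ref{as:cont} and~\ref{as:mom} hold, that $\gamma\le c$, and that
\[
n\ge C\,q\,r_q\,L^{16}\eps^{-5}.
\]
Then, with probability at least $1-\delta$, the one-pass estimator of Section~\ref{sec:pca} satisfies, for all $k\le q$,
\[
\tr(\widehat P_k\Sigma)\ge(1-C\gamma)\sum_{i=1}^k\lambda_i
\qquad\text{and}\qquad
\Big|E_k-\sum_{i=1}^k\lambda_i\Big|\le C\gamma\sum_{i=1}^k\lambda_i .
\]
Its memory and its average cost per observation are bounded by \eqref{eq:mem}.
\end{thm}

In $\R^d$, for fixed $\eps$ and $q$, the memory, the time per observation and the sample size are all $d$ times a logarithmic power. With $p=4$, the error is $O(\kappa^2\sqrt\eps)$. For sub-Gaussian data, Assumption~\ref{as:mom} holds for every $p$ with $\kappa=O(\sqrt p)$. The choice $p=\ln(1/\eps)$ then gives the error $O(\eps\ln(1/\eps))$ of the batch algorithms of \cite{JLT20} and \cite{DKPP23}.

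Suppose that $\lambda_q>\lambda_{q+1}$, and let $P_q$ be the projector onto the leading eigenspace. If $\widehat P_q$ is completed to rank $q$, then $\tr((P_q-\widehat P_q)\Sigma)\ge(\lambda_q-\lambda_{q+1})(q-\tr(P_q\widehat P_q))$. The loss used by \cite{CG17} therefore satisfies
\[
\nrm{\widehat P_q-P_q}_F^2\le C\gamma\,\frac{\lambda_1+\dots+\lambda_q}{\lambda_q-\lambda_{q+1}} .
\]
If $n$ is not known in advance, one can restart the estimator on each window $(2^i,2^{i+1}]$ and report the last completed result. This multiplies $\eps$ by at most $4$.

A classical two-point argument shows that the order $\gamma$ in Theorem~\ref{thm:main} cannot be improved, whatever the memory and the sample size.

\begin{prop}\label{prop:opt}
Let $p>2$, $\kappa\ge4$ and $\gamma\le1$. For every $n$ and every estimator $\hat v$ with values in the unit circle of $\R^2$, there are a law and a contamination satisfying Assumptions~\ref{as:cont} and~\ref{as:mom} such that $\scal{\hat v,\Sigma\hat v}\le(1-\gamma/64)\lambda_1$ with probability at least $3/8$.
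\end{prop}

Theorem~\ref{thm:main} rests on two properties of the filters. Both hold for arbitrary fixed inputs, so that the probabilities refer to the sketches only.

\begin{thm}\label{thm:coarse}
Let $I$ be the set accepted by the coarse filter. With probability at least $1-n^Ce^{-\nu/16}$, we have $\nrm{K_I}\le\Delta b$, and every set $G\subset\{1,\dots,m\}$ with $\nrm{K_G}\le b$ satisfies $|G\setminus I|\le m-|G|$.
\end{thm}

In words, the filter loses at most one regular observation per outlier, although it does not know which observations are regular.

\begin{thm}\label{thm:fine}
Fix a bounded non negative operator $D$ on $H$, and let $\mathcal A=\bigcup_j\mathcal A_j$. With probability at least $1-n^Ce^{-\nu/16}$, the fine filter has the following properties.
\begin{enumerate}
\item[(a)] $\displaystyle\Big\lVert\sum_{t\in\mathcal A}y_t\otimes y_t\Big\rVert\le(1+\eta)\sum_{j=1}^J\sum_{t\in\mathcal A_j}\scal{y_t,U_jy_t}+\frac{6\Delta bL}{\eta}$.
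\item[(b)] Every $t\in\mathcal A_j$ satisfies $\scal{y_t,U_jy_t}\le4T$.
\item[(c)] If $G\subset B_j$ and $\nrm{\sum_{t\in G}y_t\otimes y_t}\le b$, then all but at most $m-|G|$ indices of $G\setminus\mathcal A_j$ satisfy $\scal{y_t,U_jy_t}>T/4$.
\item[(d)] For every $j$ with $U_j\ne0$, the list contains a vector $v$ such that $\scal{v,Dv}\le4\tr(U_jD)$.
\end{enumerate}
\end{thm}

The factor $\Delta$ appears only in the last term of (a), which does not grow with $J$. This is why it affects the cost of the estimator and not its error.

\section{An illustration on two examples}

\subsection{The median covariation matrix}

The median covariation matrix of a variable $X'$ with geometric median $0$ is the minimizer of $\Gamma\mapsto\E\nrm{X'\otimes X'-\Gamma}_F$. Let $X=(\sqrt2\,\xi_1,\xi_2,\dots,\xi_d)$, where the $\xi_i$ are independent random signs and $d\ge3$. The leading eigenvector of $\Sigma$ is $e_1$, and Assumption~\ref{as:mom} holds with $p=4$ and $\kappa=3^{1/4}$. Let $X'$ equal $X$ with probability $1-\eps$, and $\pm\sqrt{d+1}\,e_2$, with a random sign, otherwise.

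\begin{prop}\label{prop:mcm}
If $4/(d+1)<\eps<1$, the leading eigenvector of the median covariation matrix of $X'$ is $e_2$.
\end{prop}

All the observations have the same norm here, so that discarding or shrinking the large ones is of no help. By contrast, Theorem~\ref{thm:main} gives a unit vector whose squared correlation with $e_1$ is $1-O(\sqrt\eps)$, uniformly in $d$.

\subsection{Reordering the clean observations}

Assumption~\ref{as:cont} leaves the unmodified observations in their places. The next result shows that this cannot be dropped. It adapts to i.i.d.\ samples a construction of \cite{Woo14} and \cite{PX24}.

\begin{prop}\label{prop:order}
Let $d\ge C$, and let $n$ be arbitrary. Consider a one-pass algorithm that receives $n$ independent copies of a centered variable $X\in\R^{2d}$, with no outlier but in an order chosen by an adversary. Suppose that, whenever Assumption~\ref{as:mom} holds with $p=4$ and $\kappa=2$, it returns with probability at least $2/3$ a unit vector $v$ such that $\scal{v,\Sigma v}\ge0.995\,\lambda_1$. Then it uses at least $cd^2$ bits of memory.
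\end{prop}

\section{Proofs}

We prove Theorems~\ref{thm:coarse}, \ref{thm:fine} and~\ref{thm:main}, in this order. The lemmas are proved in the Appendix.

\subsection{Proof of Theorem~\ref{thm:coarse}}

\begin{lem}\label{lem:sketch}
Let $\Xi$ be a sketch with $k\le n$ rows, and let $B$ be a linear map from $\R^k$ to a Hilbert space, independent of $\Xi$. Then $\frac12\nrm{B}_F^2\le\nrm{B\Xi}_F^2\le2\nrm{B}_F^2$ with probability at least $1-2ne^{-\nu/16}$.
\end{lem}

\begin{lem}\label{lem:quota}
The scores accepted by the quota rule have a sum at most $2A\ell$. If a subset of the scores has a sum at most $1$, then the number of its rejected members is at most the number of the other scores divided by $A-1$.
\end{lem}

\begin{lem}\label{lem:tri}
For all sets $G$ and $I$ of indices, $\nrm{\Pi_GN\Pi_I}\le\ell\,\nrm{K_G}^{1/2}\nrm{K_I}^{1/2}$.
\end{lem}

Apply Lemma~\ref{lem:sketch} to every row $e_t^TZ_{s-1,i}$ of every test. This is legitimate because the row depends only on the input and on the sketches of the earlier tests. There are at most $n^C$ such rows. We work on the event that all these estimates hold.

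After the initial rejections, the surviving set $I_0$ satisfies $\nrm{K_{I_0}}\le mb\le2^{\ell-1}b$. No index of a set $G$ with $\nrm{K_G}\le b$ has been rejected at that point. We now consider a round with $\nrm{K_{I_0}}\le\Lambda$. We bound its rejections, and then show that $\nrm{K_{I_S}}\le\Lambda/2$.

\medskip
\noindent\textbf{Step 1: size of the coefficients.} For a set $G$, write
\[
|Z_s|_G=\Big(\sum_i\nrm{\Pi_GZ_{s,i}}_F^2\Big)^{1/2}.
\]
By \eqref{eq:score1} and Lemma~\ref{lem:quota}, every test ensures that
\[
|Z_{s-1}|_{I_s}^2\le2\cdot8m\cdot2A\ell=32A\ell m .
\]
Since $\Pi_GN_s=\Pi_{G\cap I_s}N\Pi_{I_s}$, recursion \eqref{eq:Z} and Lemma~\ref{lem:tri} give
\[
|Z_s|_G\le|Z_{s-1}|_G+\theta\ell\,\nrm{K_{G\cap I_0}}^{1/2}\Lambda^{1/2}\sqrt{32A\ell m}.
\]
We have $|Z_0|_G\le\sqrt m$ and $S\theta\ell\sqrt{32A\ell}=\sqrt\Delta/\Lambda$. Hence, for all $s\le S$,
\begin{equation}\label{eq:size}
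|Z_s|_G\le\sqrt m\,\Big(1+\sqrt{\Delta\nrm{K_{G\cap I_0}}/\Lambda}\,\Big).
\end{equation}

\medskip
\noindent\textbf{Step 2: rejections.} Let $\nrm{K_G}\le b$. Since $\Lambda\ge\Delta b$, inequality \eqref{eq:size} gives $|Z_{s-1}|_G^2\le4m$. In test $s$, the scores of the indices of $G$ thus have a sum at most $1$. By Lemma~\ref{lem:quota}, the test rejects at most $(m-|G|)/(A-1)$ of them.

\medskip
\noindent\textbf{Step 3: the norm is halved.} Take $G=\{1,\dots,m\}$ in \eqref{eq:size}. Since $m\le2^{\ell-1}$ and $\Delta\le\Lambda/b\le2^{\ell-1}$, we get
\[
\nrm{Z_{S,i}}\le\sqrt m\,(1+\sqrt\Delta)\le2^\ell\qquad\text{for all }i.
\]
Let $w$ be a unit vector supported on $I_S$, and consider the real polynomial
\[
g(z)=\scal{w,(\Id+z\theta N_S)\cdots(\Id+z\theta N_1)w}.
\]
By \eqref{eq:gen}, its coefficients are bounded by $2^\ell$ in absolute value.

The matrix $N_s+N_s^T=K_{I_s}$ is non negative, and $\nrm{N_s}\le\ell\Lambda$. For $-1\le z\le0$, it follows that
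\[
\nrm{\Id+z\theta N_s}^2\le1+\theta^2\ell^2\Lambda^2=1+1/S .
\]
Hence $|g|\le\sqrt e<2$ on $[-1,0]$. Let $g_\ell$ be the sum of the terms of $g$ of degree at most $\ell$. On $[-1/2,0]$, we have $|g-g_\ell|\le\sum_{i>\ell}2^{\ell-i}=1$, and so $|g_\ell|\le3$.

Markov's inequality \citep[Section 5.1]{BE95} states that a real polynomial $f$ of degree at most $\ell$ satisfies $\max|f'|\le(2\ell^2/a)\max|f|$ on any interval of length $a$. It gives $g'(0)=g_\ell'(0)\le12\ell^2$. On the other hand, $I_S\subset I_s$ for all $s$, so that
\[
g'(0)=\theta\sum_{s=1}^S\scal{w,N_sw}=\frac{Q}{2\Lambda}\scal{w,Kw}.
\]
Therefore $\scal{w,Kw}\le24\ell^2\Lambda/Q=\Lambda/2$.

\medskip
\noindent\textbf{Conclusion.} By induction, every round starts with $\nrm{K_{I_0}}\le\Lambda$, and the final set satisfies $\nrm{K_I}\le\Delta b$. There are at most $\ell S=A-1$ tests in all, so Step 2 gives $|G\setminus I|\le m-|G|$. \qed

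\subsection{Proof of Theorem~\ref{thm:fine}}

The maps $W_{j-1,i}$ are independent of $\Xi_j$. We apply Lemma~\ref{lem:sketch} to $W_{j-1,i}$, to $D^{1/2}W_{j-1,i}$, and to the linear forms $w\mapsto\scal{y_t,W_{j-1,i}w}$ for $t\in B_j$. We also apply Theorem~\ref{thm:coarse} to each block. We work on the intersection of these events.

The ratio in \eqref{eq:score2} is then within a factor $4$ of $\scal{y_t,U_jy_t}$. This gives (b) and, with Theorem~\ref{thm:coarse}, (c). If $U_j\ne0$, the columns $v$ of the matrices $W_{j-1,i}\,\Xi_j$ satisfy
\[
\sum_v\scal{v,Dv}\le2\Phi_{j-1}\tr(U_jD),\qquad\sum_v\nrm{v}^2\ge\Phi_{j-1}/2,
\]
which gives (d).

It remains to prove (a). Theorem~\ref{thm:coarse} ensures that $0\preceq M_j\preceq\Id$. Put
\[
\lambda=\Big\lVert\sum_jM_j\Big\rVert,\qquad\sigma=\sum_j\tr(U_jM_j).
\]
On the complexification of $H$, define $\Psi_j(\zeta)=\Id-M_j+\zeta M_j$ and $W_j(z)=\sum_iz^iW_{j,i}$. Recursion \eqref{eq:W} reads
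\begin{equation}\label{eq:Wz}
W_j(z)=\Psi_j(Rz)W_{j-1}(z)+Y_j .
\end{equation}

\medskip
\noindent\textbf{Step 1: an upper bound on $\Phi_J$.} For $x\in[0,1]$ and $|\zeta|=R$, convexity gives
\[
|1-x+\zeta x|^2\le(1-x+Rx)^2\le1+\eta x .
\]
Hence $\Psi_j(\zeta)^*\Psi_j(\zeta)\preceq\Id+\eta M_j$. The two terms of \eqref{eq:Wz} act on disjoint sets of coordinates of $\R^{Jm}$, so their squared Hilbert--Schmidt norms add. Averaging over $|z|=1$ and using Parseval's identity, we obtain
\[
\Phi_j\le\Phi_{j-1}\big(1+\eta\tr(U_jM_j)\big)+\tr M_j .
\]
Since $M_j$ has rank at most $m$, we have $\sum_j\tr M_j\le n$. Thus $\Phi_J\le ne^{\eta\sigma}$.

\medskip
\noindent\textbf{Step 2: an upper bound on the product.} Let $\Psi(\zeta)=\Psi_J(\zeta)\cdots\Psi_1(\zeta)$ and $Y=\sum_jY_j$. We have $Y_jY^*=M_j$ and $\nrm{Y}^2=\lambda\le J$. By telescoping and by \eqref{eq:Wz},
\[
\Psi(\zeta)-\Id=(\zeta-1)\sum_j\Psi_J(\zeta)\cdots\Psi_{j+1}(\zeta)M_j=(\zeta-1)\,W_J(\zeta/R)\,Y^* .
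\]
For $|z|=1$, the Cauchy--Schwarz inequality gives $\nrm{W_J(z)}\le\sqrt{J\Phi_J}$. Consequently,
\begin{equation}\label{eq:up}
\max_{|\zeta|=R}\nrm{\Psi(\zeta)}\le1+3J\sqrt{\Phi_J}\le4n^{3/2}e^{\eta\sigma/2}.
\end{equation}

\medskip
\noindent\textbf{Step 3: a lower bound on the product.} Let $u$ be a leading unit eigenvector of $\sum_jM_j$, and let $f(\zeta)=\scal{u,\Psi(\zeta)u}$. This polynomial satisfies $f(1)=1$ and $f'(1)=\lambda$. It is bounded by $1$ on the unit circle, where each $\Psi_j$ is a contraction. By Hadamard's three circles theorem, the function
\[
\varphi(x)=\ln\max_{|\zeta|=e^x}|f(\zeta)|
\]
is convex. Moreover $\varphi(0)=0$, and $\varphi(x)\ge\ln f(e^x)=\lambda x+o(x)$ as $x\to0$. Hence $\varphi(\ln R)\ge\lambda\ln R$.

\medskip
\noindent\textbf{Conclusion.} Comparing with \eqref{eq:up}, we get
\[
\lambda\ln(1+\eta)\le\eta\sigma+\ln(16n^3)\le\eta\sigma+3L .
\]
Since $\ln(1+\eta)\ge\eta/(1+\eta)$, this yields $\lambda\le(1+\eta)\sigma+6L/\eta$. Multiplying by $\Delta b$ gives (a). \qed

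\subsection{Proof of Theorem~\ref{thm:main}}

As explained in Section~\ref{sec:pca}, we may assume that $\mu=0$ and $n=4qJm$. Since $J\le CL^{15}\eps^{-2}$, the hypothesis on $n$ gives $m\ge Cr_qL\eps^{-3}$, with a constant as large as we need. For $v\in H$, put
\[
\omega(v)=\scal{v,\Sigma v}+\bar\lambda\nrm{v}^2 .
\]

\begin{lem}\label{lem:reg}
With probability at least $1-\delta/3$, each of the $4qJ$ blocks contains a set $G$ of at least $(1-\eps)m$ indices such that, for all $v\in H$ and all $I\subset G$,
\begin{align}
\frac1m\sum_{t\in G}\scal{X_t,v}^2&\le\scal{v,\Sigma v}+\gamma\,\omega(v),\label{eq:S1}\\
\frac1m\sum_{t\in G}\min\Big(\scal{X_t,v}^2,\frac{\gamma\,\omega(v)}{\eps}\Big)&\ge\scal{v,\Sigma v}-3\gamma\,\omega(v),\label{eq:S2}\\
\frac1m\sum_{t\in I}\scal{X_t,v}^2&\le\Big(4+\frac{|I|}{\eps m}\Big)\gamma\,\omega(v).\label{eq:S3}
\end{align}
\end{lem}

From now on we condition on the clean and observed sequences, and assume that this event holds. The bounds are uniform in $v$, so the adversary's knowledge of the future plays no further role. Call an index $t$ \emph{good} if it belongs to the set $G$ of its block and $x_t=X_t$. Otherwise call it \emph{bad}. There are at most $2\eps n$ bad indices. Hence each half of the stream has a proportion at most $4\eps$ of them, and at least $q$ of the $2q$ segments have a proportion at most $8\eps$. We call these segments \emph{regular}.

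\begin{lem}\label{lem:trim}
Let $v$ be a unit vector independent of subsample $a$. With probability at least $1-3e^{-2n_0\eps^2}$,
\begin{equation}\label{eq:trim}
\big|\mathrm{trim}_a(\scal{\cdot,v}^2)-\scal{v,\Sigma v}\big|\le30\gamma\,\omega(v).
\end{equation}
Moreover, $\lambda_1/2\le\hat\tau\le n\lambda_1$ with probability at least $1-4e^{-2n_0\eps^2}$.
\end{lem}

The vectors listed in segment $a$ are independent of subsample $a$, and there are at most $n^C$ of them. The inputs and the parameters of each filter are independent of its own sketches. Take the constants in $n_0$ and $\nu$ large enough. Then, outside an event of probability $2\delta/3$, the bounds on $\hat\tau$ hold, \eqref{eq:trim} holds for all listed vectors, and Theorem~\ref{thm:fine} holds for all filters. For a filter that projects with $\Pi$, we use that theorem with $D=\nrm{\Pi\Sigma\Pi}\,\Id-\Pi\Sigma\Pi$.

\medskip
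\noindent\textbf{Step 1: one regular segment.} Fix $k$, and let $\Pi$ be the projector onto $\mathcal V_{k-1}^\perp$ at the start of a regular segment. Put $\Sigma'=\Pi\Sigma\Pi$, $\lambda'=\nrm{\Sigma'}$ and $y_t=\Pi x_t$. By the min-max principle, $\lambda'\ge\lambda_k$. Since $\lambda_1/q\le\lambda'+\bar\lambda\le2\lambda_1$, the grid $\mathcal R$ contains a value $\rho$ with
\[
\lambda'+\bar\lambda\le\rho\le2(\lambda'+\bar\lambda).
\]
We study the filter with this value. Note that $\omega(\Pi v)\le\rho$ for every unit vector $v$. By \eqref{eq:S1}, in each block,
\begin{equation}\label{eq:good}
\sum_{t\text{ good}}y_t\otimes y_t\preceq m(\Sigma'+\gamma\rho\,\Id)\preceq b\,\Id .
\end{equation}

We first bound the accepted second moment from above. Let $\bar u=J^{-1}\sum_j\tr(U_j\Sigma')$, so that $\bar u\le\rho$. In the double sum of Theorem~\ref{thm:fine}(a), the good indices contribute at most $Jm(\bar u+\gamma\rho)$, by \eqref{eq:good}. By (b), the bad ones contribute at most $8\eps Jm\cdot4T=256Jm\gamma\rho$. The last term of (a) is $12\Delta m\rho L/\gamma\le Jm\gamma\rho$. Hence
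\begin{equation}\label{eq:upper}
\Big\lVert\sum_{t\in\mathcal A}y_t\otimes y_t\Big\rVert\le Jm\,(\bar u+C\gamma\rho).
\end{equation}

Next we count the rejections. Let $\beta_j$ be the number of bad indices in block $j$. Let $I$ be the set of good indices of this block such that $\scal{y_t,U_jy_t}>T/4=2\gamma\rho/\eps$. Apply \eqref{eq:S3} to the projections of the eigenvectors of $U_j$, and average with the eigenvalues as weights. This gives
\[
\frac{|I|}{m}\cdot\frac{2\gamma\rho}{\eps}\le\Big(4+\frac{|I|}{\eps m}\Big)\gamma\rho,
\]
that is, $|I|\le4\eps m$. By \eqref{eq:good} and Theorem~\ref{thm:fine}(c), at most $\beta_j+4\eps m$ good indices of the block are rejected. Over the segment, the indices that are bad or rejected therefore number at most $2\sum_j\beta_j+4\eps Jm\le20\eps Jm$.

Suppose that $\lambda'>0$, and let $u$ be a leading unit eigenvector of $\Sigma'$, so that $\Pi u=u$. Apply \eqref{eq:S2} to $u$ in each block, and remove the bad or rejected indices. Each removed term is at most $\gamma\rho/\eps$, so
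\[
\sum_{t\in\mathcal A}\scal{y_t,u}^2\ge Jm\,(\lambda'-23\gamma\rho).
\]
With \eqref{eq:upper}, this gives $\bar u\ge\lambda'-C_1\gamma\rho$ for a universal constant $C_1$.

If $\lambda'>C_1\gamma\rho$, there is thus a block $j$ with $\tr(U_j\Sigma')\ge\lambda'-C_1\gamma\rho>0$. Then $\tr U_j=1$ and $\tr(U_jD)\le C_1\gamma\rho$. By Theorem~\ref{thm:fine}(d), the list contains a unit vector $v$, orthogonal to $\mathcal V_{k-1}$, such that
\[
\scal{v,\Sigma v}\ge\lambda'-4C_1\gamma\rho .
\]
In this case, use the third option of \eqref{eq:dp} together with \eqref{eq:trim}. If $\lambda'\le C_1\gamma\rho$, use the second option. In both cases, the updated value satisfies
\begin{equation}\label{eq:inc}
E_k^{\rm new}\ge E_{k-1}+\lambda'-C\gamma(\lambda'+\bar\lambda)\ge E_{k-1}+(1-C\gamma)\lambda_k-C\gamma\bar\lambda ,
\end{equation}
provided that $c$ is small enough.

\medskip
\noindent\textbf{Step 2: all the segments.} The values $E_k$ never decrease. By induction on $k$, inequality \eqref{eq:inc} shows that, after the $k$-th regular segment and at all later times,
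\[
E_k\ge(1-C\gamma)\sum_{i\le k}\lambda_i-Ck\gamma\bar\lambda .
\]
There are at least $q$ regular segments, and $k\bar\lambda\le\sum_{i\le k}\lambda_i$ for $k\le q$. The final values therefore satisfy $E_k\ge(1-2C\gamma)\sum_{i\le k}\lambda_i$.

Finally, $E_k$ is a sum of trimmed means, one for each vector of $\mathcal V_k$. Inequality \eqref{eq:trim} applies to all of them, including those found in segments that are not regular. Hence
\[
|E_k-\tr(\widehat P_k\Sigma)|\le30\gamma\big(\tr(\widehat P_k\Sigma)+k\bar\lambda\big)\le60\gamma\sum_{i\le k}\lambda_i .
\]
Both bounds of the theorem follow. The cost was computed in Section~\ref{sec:cost}. \qed

\section{Concluding remarks}

For the explained variance, adaptive outliers can be handled in one pass and nearly linear memory with the same order of error as in the batch setting. What a small memory does require is some randomness in the order of the clean data.

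The result concerns orders of magnitude. The powers of $L$ are far too large for direct use, we count real numbers without analysing rounding errors, and we do not claim that the dependence of the cost on $\eps$ or $q$ is optimal. In particular, the memory bound of \cite{DKPP23} for i.i.d.\ outliers has a better dependence on $\eps$. It would be of interest to know whether a sample size of order $r_q/\gamma^2$, up to logarithms, can be reached against an adversary who knows the future of the stream.

Two other questions are left open. Our bound on $\nrm{\widehat P_q-P_q}_F$ is derived from the explained variance, and a direct analysis could give a better power of $\eps$ when there is a spectral gap. Also, the proof of Proposition~\ref{prop:order} uses a mixture, so it does not rule out a small memory for reordered Gaussian samples.

\appendix

\section{Proofs of Lemmas~\ref{lem:reg} and~\ref{lem:trim}}

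\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $\widetilde X=(\Sigma+\bar\lambda\,\Id)^{-1/2}X$. Its covariance $\widetilde\Sigma$ satisfies $\nrm{\widetilde\Sigma}\le1$ and $\tr\widetilde\Sigma\le r_q$. For $v\neq0$, the vector $w=(\Sigma+\bar\lambda\,\Id)^{1/2}v/\sqrt{\omega(v)}$ has unit norm, and $\scal{X,v}^2=\omega(v)\scal{\widetilde X,w}^2$. It is thus enough to prove the three inequalities for $\widetilde X$ and unit vectors $w$, with $\omega$ replaced by $1$.

In a given block, let $G=\{t:\nrm{\widetilde X_t}^2\le2r_q/\eps\}$. Each index is outside $G$ with probability at most $\eps/2$. By Chernoff's bound, $|G|\ge(1-\eps)m$ with probability at least $1-e^{-\eps m/6}$.

We use Lemma 1 of \cite{Oli10}, which holds in separable Hilbert spaces as noted there. If $V_1,\dots,V_m$ are i.i.d., with $\nrm{V_1}\le M$ and $\nrm{\E\,V_1\otimes V_1}\le1$, then for $x\ge0$,
\[
\mathbb P\Big(\Big\lVert\frac1m\sum_tV_t\otimes V_t-\E\,V_1\otimes V_1\Big\rVert\ge x\Big)\le4m^2\exp\Big(-\frac{mx^2}{16M^2+8M^2x}\Big).
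\]
Take $V_t=\widetilde X_t\mathbf 1_{\{t\in G\}}$ and $x=\gamma$. Since $\E\,V_1\otimes V_1\preceq\widetilde\Sigma$, inequality \eqref{eq:S1} fails with probability at most $4m^2\exp(-m\eps\gamma^2/(48r_q))$.

Let $\psi(x)=\min(x^2,\gamma/\eps)$. By Assumption~\ref{as:mom}, for a unit vector $w$,
\[
\scal{w,\widetilde\Sigma w}-\E\,\psi(\scal{\widetilde X,w})\le\kappa^p(\gamma/\eps)^{1-p/2}=\gamma .
\]
The function $\psi$ vanishes at $0$ and is Lipschitz with constant $2\sqrt{\gamma/\eps}$. The symmetrization and contraction inequalities \citep{LT91} give
\[
\E\sup_{\nrm w=1}\Big|\frac1m\sum_t\psi(\scal{\widetilde X_t,w})-\E\,\psi(\scal{\widetilde X,w})\Big|\le8\sqrt{\frac{\gamma r_q}{\eps m}}\le\frac\gamma2 .
\]
By the bounded differences inequality, the supremum exceeds $\gamma$ with probability at most $e^{-m\eps^2/2}$. Removing the indices outside $G$ lowers the average by at most $\gamma$. This proves \eqref{eq:S2}.

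Subtracting \eqref{eq:S2} from \eqref{eq:S1} gives $m^{-1}\sum_{t\in G}(\scal{\widetilde X_t,w}^2-\gamma/\eps)_+\le4\gamma$, from which \eqref{eq:S3} follows. Since $\gamma\ge\eps$ and $m\ge Cr_qL\eps^{-3}$, a union bound over the blocks ends the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trim}]
Write $\omega=\omega(v)$, $\tau=2\gamma\omega/\eps$ and $\xi_t=\scal{x_t,v}^2$. By \eqref{eq:S3}, each block has at most $4\eps m$ good indices with $\xi_t>\tau$. Hence $\xi_t>\tau$ for a proportion at most $8\eps$ of the first half. By \eqref{eq:S1} and \eqref{eq:S2}, the average of $\min(\xi_t,\tau)$ over this half lies between $\scal{v,\Sigma v}-7\gamma\omega$ and $\scal{v,\Sigma v}+9\gamma\omega$.

By Hoeffding's inequality, two properties hold with probability at least $1-3e^{-2n_0\eps^2}$. At most $9\eps n_0$ values of the subsample exceed $\tau$. The subsample average of $\min(\xi_t,\tau)$ is within $\eps\tau=2\gamma\omega$ of its expectation. On this event, trimming deletes all the values above $\tau$, and at most $10\eps n_0$ values in all. The trimmed mean is then below the clipped average by an amount between $0$ and $10\eps\tau=20\gamma\omega$. This proves \eqref{eq:trim}.

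The functional $\mathrm{trim}_0$ is monotone. Applying \eqref{eq:trim} to a leading eigenvector of $\Sigma$ gives $\hat\tau\ge(1-60\gamma)\lambda_1\ge\lambda_1/2$. By \eqref{eq:S1}, every good index satisfies $\nrm{x_t}^2\le2m\lambda_1$. With probability at least $1-e^{-2n_0\eps^2}$, subsample $0$ contains at most $5\eps n_0$ bad indices, and then $\hat\tau\le2m\lambda_1\le n\lambda_1$.
\end{proof}

\section{Proofs of the propositions}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Let $\xi_1,\dots,\xi_n$ be independent and uniform on $\{-1,1\}^2$. Mark each index independently with probability $\eps/4$. Under law $i\in\{1,2\}$, set $X_t=\xi_t$ if $t$ is not marked, and $X_t=\pm\frac\kappa2\eps^{-1/p}e_i$, with a random sign, if it is. Then
\[
\Sigma=(1-\eps/4)\,\Id+(\gamma/16)\,e_i\otimes e_i .
\]
For a unit vector $v$, the $L^p$ norm of $\scal{X,v}$ is at most $\sqrt2+\kappa/2\le\kappa\sqrt{3/4}$, so Assumption~\ref{as:mom} holds.

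With probability at least $3/4$, at most $\eps n$ indices are marked. The adversary then sets $x_t=\xi_t$ for all $t$, and $\hat v$ does not depend on $i$. One of its two squared coordinates is at most $1/2$. For one of the two laws, we thus have $\lambda_1-\scal{\hat v,\Sigma\hat v}\ge\gamma/32\ge\gamma\lambda_1/64$ with probability at least $3/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mcm}]
Put $\tau=d+1$ and $V=\tau e_2\otimes e_2$. The law of $X'$ is invariant under sign changes of the coordinates, and neither $X'$ nor $X'\otimes X'$ is supported on a line. The geometric median is therefore $0$, and the median covariation matrix is unique and diagonal. For a diagonal matrix $\Gamma$,
\[
\E\nrm{X'\otimes X'-\Gamma}_F=(1-\eps)\big(a^2+\nrm{\Gamma-\Sigma}_F^2\big)^{1/2}+\eps\nrm{\Gamma-V}_F ,
\]
where $a^2=\tau^2-\tau-2$. Projecting $\Gamma$ onto the segment $[\Sigma,V]$ does not increase this quantity. Hence the minimizer is $(1-x)\Sigma+xV$ for some $x\in[0,1]$.

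Let $b^2=\nrm{V-\Sigma}_F^2=\tau^2-\tau+2$. Along the segment, the derivative of the criterion is at most $xb^2/a-\eps b$. The minimizer thus satisfies $x\ge\eps a/b\ge\eps/2$. Its second diagonal entry is at least $\eps\tau/2>2$, whereas the other entries are at most $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Let $W$ be a $d\times d$ matrix with independent entries $\pm d^{-1/2}$ and columns $W_1,\dots,W_d$. For large $d$, we have $\nrm W\le3$ with probability at least $9/10$, since $\nrm W\to2$ in probability \citep{YBK88}. Fix $i\le d$, and let $g$ be a standard Gaussian vector of $\R^d$. Let $X=(g,Wg)$ with probability $1/2$, and $X=(3g_1e_i,0)$ otherwise. Given $W$, this mixture satisfies $\E\scal{X,v}^4\le6\scal{v,\Sigma v}^2$. The adversary presents all the observations of the first type before the others.

For a unit vector $v=(y,z)$, we have $2\scal{v,\Sigma v}=\nrm{y+W^Tz}^2+9y_i^2$. Testing the direction $(e_i,W_i/10)$ gives $2\lambda_1\ge10.1$. If $\nrm W\le3$, writing $y=y_ie_i+y'$ gives
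\[
2\scal{v,\Sigma v}=10y_i^2+2y_i\scal{W_i,z}+\nrm{y'+W^Tz}^2\le10+2|\scal{W_i,z}| .
\]
The output therefore satisfies $|\scal{W_i,z}|\ge1/50$ with probability at least $1/2$. If $z$ were independent of $W_i$, Hoeffding's inequality would bound this probability by $2e^{-d/5000}$. By the data processing inequality, the mutual information $I(W_i;z)$ is at least $cd$.

Let $\mathcal M$ be the memory state after the observations of the first type. Let $\mathcal Z$ consist of the number of these observations and of the random numbers of the algorithm. The variable $\mathcal Z$ is independent of $W$, and the law of $(W,\mathcal M,\mathcal Z)$ does not depend on $i$. Given $(\mathcal M,\mathcal Z)$, the output is independent of $W$. Hence $I(W_i;\mathcal M\mid\mathcal Z)\ge cd$ for every $i$. Since the columns of $W$ are independent,
\[
cd^2\le\sum_iI(W_i;\mathcal M\mid\mathcal Z)\le I(W;\mathcal M\mid\mathcal Z),
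\]
and the last quantity is at most the number of bits of $\mathcal M$.
\end{proof}

\section{Some technical inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
By the singular value decomposition and rotational invariance, $\nrm{B\Xi}_F^2=\sum_is_i^2\chi_i/\nu$. Here the $s_i$ are the at most $n$ singular values of $B$, and each $\chi_i$ is a chi-square variable with $\nu$ degrees of freedom. By Chernoff's bound, each $\chi_i/\nu$ lies in $[1/2,2]$ with probability at least $1-2e^{-\nu/16}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quota}]
There are at most $n\le2^{\ell-1}$ scores, so those that do not exceed $2^{1-\ell}$ have a sum at most $1$. Each of the $\ell-1$ classes contributes at most $A2^h\cdot2^{1-h}=2A$ to the accepted sum. This proves the first claim.

A subset with sum at most $1$ has no score above $1$, and fewer than $2^h$ members in class $h$. If one of these is rejected, the class contains $A2^h$ accepted scores, of which at least $(A-1)2^h$ are outside the subset. Summing over the classes proves the second claim.
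\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
This is the classical dyadic bound for triangular truncation (see \citealp{KP70}). Any submatrix of $K$ with rows in $G$ and columns in $I$ has norm at most $\nrm{K_G}^{1/2}\nrm{K_I}^{1/2}$. Each pair $t'<t$ lies in the left and right halves of exactly one dyadic interval of $\{1,\dots,2^{\ell-1}\}$. The strictly lower part of $\Pi_GN\Pi_I$ is thus a sum of $\ell-1$ matrices, one for each length of interval. Each of them consists of such submatrices, placed on disjoint rows and disjoint columns, and so obeys the same bound. The diagonal part obeys it too.
\end{proof}

\end{document}
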